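# A short proof that order polynomially complete lattices are finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved that every infinite lattice carries a monotone operation that is not a polynomial. Their proof spans two papers. It uses the Erdős–Rado theorem, the Erdős–Hajnal–Rado canonization theorem and a transfinite construction with types. We give a self-contained proof of about one page that uses none of these. We also give short proofs of the other two theorems of their second paper.

## 1. Introduction

A *polynomial* on a lattice $L$ is a function $\bar x\mapsto t(\bar x,\bar c)$, where $t$ is a lattice term and $\bar c$ is a tuple of elements of $L$, called the *coefficients*. Powers of $L$ are ordered coordinatewise. An *antichain* is a set of pairwise incomparable elements. Every term is monotone in all its arguments, so every polynomial is monotone. The lattice is *order polynomially complete* (opc) if, for every $n$, every monotone function $L^n\to L$ is a polynomial. We work in ZFC, except in Section 4.

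**Theorem 1** (Goldstern–Shelah [2, 3]). *Every opc lattice is finite.*

### Previous work

Kaiser and Sauer [4] showed that an opc lattice is bounded and is not countably infinite. Ploščica and Haviar [5] showed that an infinite opc lattice has size at least $\beth_\omega$. Goldstern and Shelah then proved Theorem 1 in two stages.

- In [2] they showed that the size of an infinite opc lattice is strongly inaccessible. The Erdős–Rado theorem is used to show that it is a strong limit cardinal. Singular strong limits are excluded by the canonization theorem and a case analysis of the resulting configurations.
- In [3] they excluded strong limits of uncountable cofinality, by constructing a transfinite sequence of pairs of elements with equal types.

This is the simplest proof that I know of in the literature. Goldstern's survey [1] presents it as three different arguments, selected according to the cardinality of $L$.

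### What is new

The contribution is the proof in Section 2. It rests on one observation. As $a$ increases, the characteristic function of $\{x:x\ge a\}$ *decreases*, whereas a polynomial *increases* with its coefficients. So pairing each $a$ with the coefficients of that function splits all of $L$ into countably many sets, each in bijection with an antichain in a finite power of $L$.

One count then excludes all uncountable cardinalities at once. The proof needs no partition calculus, types, transfinite construction, cofinalities or strong limits. It uses no earlier result on opc lattices, not even boundedness.

Some ingredients are old. Sorting polynomials by their terms in order to obtain antichains is an idea of Ploščica and Haviar [5]. Counting monotone functions by means of antichains is standard [2, 5]. Pairing an increasing quantity with a decreasing one is a familiar way to make an antichain, and it is used for ortholattices in [1]. The countable case is the argument described in [1], modified to avoid bounds.

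Sections 3 and 4 are not needed for Theorem 1. They reprove the two remaining theorems of [3] at full strength, the first in a sharper quantitative form.

### Notation

In Sections 2 and 3 we fix two elements $0<1$ of $L$. They need not be bounds. For $A\subseteq L^n$, define the monotone function $\chi_A:L^n\to L$ by

$$
\chi_A(x)=\begin{cases}1&\text{if } x\ge a\text{ for some }a\in A,\\ 0&\text{otherwise.}\end{cases}
$$

We write $\chi_a$ for $\chi_{\{a\}}$. An antichain $A$ is the set of minimal elements of $\chi_A^{-1}(1)$. Hence *distinct antichains give distinct functions*.

Let $T$ be the countably infinite set of lattice terms $t(x,y_1,\dots,y_k)$, where $k=k(t)$ depends on $t$.

## 2. Proof of Theorem 1

Suppose that $L$ is opc and that $\kappa=|L|$ is infinite. There are countably many terms and $\kappa$ finite tuples of coefficients. So there are at most $\kappa$ monotone functions $L^n\to L$ for each $n$.

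**Step 1: antichains.** For each $a\in L$ choose $t_a\in T$ and a tuple $\bar c_a$ such that

$$\chi_a(x)=t_a(x,\bar c_a)\qquad\text{for all }x\in L.$$

Then $L$ is the union of the sets $X_t=\{a\in L:t_a=t\}$, for $t\in T$.

For fixed $t$, the tuples $(a,\bar c_a)$ with $a\in X_t$ are pairwise incomparable. Indeed, if $a,b\in X_t$ and $(a,\bar c_a)\le(b,\bar c_b)$, then

$$1=\chi_a(a)=t(a,\bar c_a)\le t(a,\bar c_b)=\chi_b(a).$$

Thus $b\le a$, and so $a=b$.

It follows that every function $g:X_t\to L$ gives an antichain

$$A_g=\{(a,\bar c_a,g(a)):a\in X_t\}\subseteq L^{k(t)+2}.$$

Different functions $g$ give different antichains, and hence different monotone functions $\chi_{A_g}$. Therefore

$$\kappa^{|X_t|}\le\kappa\qquad\text{for every }t\in T.\tag{1}$$

**Step 2: $L$ is countable.** By (1) and Cantor's theorem, $|X_t|<\kappa$ for every $t$. We apply König's diagonal argument. Given any family $(h_a)_{a\in L}$ of functions $T\to L$, choose

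$$h(t)\in L\setminus\{h_a(t):a\in X_t\}\qquad(t\in T).$$

Then $h$ differs from each $h_a$ at $t_a$. So no such family contains all functions $T\to L$, which means that $\kappa^{\aleph_0}>\kappa$.

By (1), every $X_t$ is therefore finite. Hence $L$ is countable, and it has only countably many monotone self-maps.

**Step 3: $L$ is not countable.** There is no infinite antichain in $L$, since its subsets $B$ would give uncountably many monotone maps $\chi_B$.

Hence $L$ has an infinite strictly increasing or strictly decreasing sequence. (Here is a direct proof of this standard fact. If there is no decreasing sequence, each element of an infinite set $Y\subseteq L$ lies above one of the finitely many minimal elements of $Y$. So some element of $Y$ has infinitely many elements of $Y$ strictly above it. Repeat with the set of those elements.)

Reversing the order does not change which maps are monotone, so we may assume that $e_0<e_1<\cdots$ in $L$. For $S\subseteq\{1,2,\dots\}$ put

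$$
f_S(x)=\begin{cases}e_n&\text{if $n$ is the least element of $S$ with } e_n\not\le x,\\ x&\text{if $e_n\le x$ for all $n\in S$.}\end{cases}
$$

To see that $f_S$ is monotone, let $x\le y$. If the first case applies to $y$ with index $n$, then it applies to $x$ with an index at most $n$, so $f_S(x)\le f_S(y)$. Otherwise $f_S(y)=y$ lies above $x$ and above all $e_n$ with $n\in S$, and hence above $f_S(x)$.

For $n\ge1$ we have $n\in S$ if and only if $f_S(e_{n-1})=e_n$. So the $f_S$ are uncountably many distinct monotone self-maps of $L$, contradicting Step 2. ∎

**Remark.** The proof uses only that there are countably many terms, that they are monotone, and that there is a pair $0<1$. In a poset without such a pair, every map is monotone. So the proof shows that *the monotone operations on an infinite poset are never generated by the constants together with countably many monotone operations*. Like the original proof, it uses operations of unbounded arity. It does not decide the question in [1] of whether all *unary* monotone functions on an infinite lattice can be polynomials.

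## 3. Lattices with the interpolation property

A lattice $L$ has the *unary interpolation property* (1-IP) if every monotone map $L\to L$ agrees with some polynomial on each finite set. The second assertion below is the antichain theorem of [3, §1]. We keep the sandwich inequality from that proof, but maximal antichains replace its types, transfinite construction and thinning.

**Theorem 2.** *Let $L$ be an infinite lattice with the 1-IP. Then there are antichains $A_t$ $(t\in T)$ in finite powers of $L$ such that*

$$|L|\le 2^\lambda,\qquad\text{where }\lambda=\sum_{t\in T}|A_t|.$$

*In particular, if $\kappa=|L|$ is a strong limit cardinal of uncountable cofinality, then some $L^n$ has an antichain of size $\kappa$.*

**Proof.** By Zorn's lemma, choose a maximal antichain $A_t$ in the poset

$$P_t=\{(a,b,\bar c)\in L^{k(t)+2}: t(a,\bar c)=0,\ t(b,\bar c)=1\}.$$

Consider the sets $\{x:t(x,\bar c)=1\}$, for $t\in T$ and $(a,b,\bar c)\in A_t$. There are at most $\lambda$ of them. We show that they separate the points of $L$, which gives $|L|\le2^\lambda$.

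Take distinct $a',b'\in L$, named so that $b'\not\le a'$. Interpolating $\chi_{b'}$ on $\{a',b'\}$ gives $t$ and $\bar c'$ with $(a',b',\bar c')\in P_t$. By maximality, this tuple is comparable with, or equal to, some $(a,b,\bar c)\in A_t$. Then $t(a',\bar c)$ lies between $t(a,\bar c)=0$ and $t(a',\bar c')=0$, so it equals $0$. In the same way $t(b',\bar c)=1$. Thus $a'$ and $b'$ are separated.

If $\kappa$ is a strong limit, then $\kappa\le2^\lambda$ forces $\lambda\ge\kappa$. If $\kappa$ also has uncountable cofinality, then one of the countably many $A_t$ has size $\kappa$. ∎

## 4. The example without choice

Goldstern and Shelah also proved the following theorem [3, §2]. We use their lattice and their majority-term test for the top element. We replace their induction on the arity and their error-correction step by an explicit join of polynomials lying below the given function. This adapts the usual normal form for monotone functions on a finite lattice.

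**Theorem 3** (ZF). *Every infinite set $L$ carries a bounded lattice structure in which every monotone function $f:L^n\to L$ that is first-order definable with parameters is a polynomial.*

**Proof.** Make two elements $0,1\in L$ the bounds, and make all other elements pairwise incomparable atoms. Fix distinct atoms $d_1,d_2,d_3$ and define polynomials

$$
\operatorname{top}(x)=\bigwedge_{i<j}\bigl((x\wedge d_i)\vee(x\wedge d_j)\bigr),\qquad
\operatorname{pos}(x)=\bigvee_{i<j}\bigl((x\vee d_i)\wedge(x\vee d_j)\bigr).
$$

Both take values in $\{0,1\}$. We have $\operatorname{top}(x)=1$ exactly when $x=1$, and $\operatorname{pos}(x)=1$ exactly when $x\ne0$.

Let $f$ be monotone and definable from a finite set $C$ of atoms. Every permutation $\pi$ of the atoms extends to an automorphism of $L$. Hence

$$f(\pi a)=\pi(f(a))\quad\text{for all }a\in L^n,\text{ whenever $\pi$ fixes $C$ pointwise.}\tag{2}$$

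Fix $a\in L^n$. Let $S$ consist of $C$ and the atoms among $a_1,\dots,a_n$, and put $w=f(a)$. Then $w\in S\cup\{0,1\}$, since otherwise transposing $w$ with another atom outside $S$ would contradict (2).

For $u\in S$, let $q_u(x)$ be the meet of the variables $x_i$ with $a_i=u$, together with the constant $u$ if $u\in C$. Let $q_0$ and $q_1$ be the constants $0$ and $1$. In all cases $q_u(a)=u$. With empty meets equal to $1$, put

$$
g_a(x)=\bigwedge_{i:\,a_i=1}\operatorname{top}(x_i)\ \wedge\ \bigwedge_{u\in S}\operatorname{pos}(q_u(x))\ \wedge\bigwedge_{\substack{u,v\in S\\u\ne v}}\operatorname{top}\bigl(q_u(x)\vee q_v(x)\bigr),
$$

and let $p_a=g_a\wedge q_w$. Then $p_a(a)=f(a)$.

We claim that $p_a(b)\le f(b)$ for every $b\in L^n$. Since $g_a$ takes values in $\{0,1\}$, we may assume $g_a(b)=1$. Then each $q_u(b)$ with $u\in S$ is an atom or $1$. Let $S'$ be the set of $u\in S$ for which it is an atom. The map $u\mapsto q_u(b)$ is injective on $S'$, by the last group of factors in $g_a$. For $u\in C$ we have $0\ne q_u(b)\le u$, so $u\in S'$ and $q_u(b)=u$.

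This finite injection extends to a permutation $\pi$ of the atoms. Every such extension fixes $C$ pointwise and satisfies $\pi a\le b$. Indeed, if $a_i=u\in S$, then $\pi(u)\le q_u(b)\le b_i$. If $a_i=1$, then $b_i=1$, and the case $a_i=0$ is trivial. By (2) and monotonicity,

$$\pi(w)=f(\pi a)\le f(b).$$

If $w\in S'\cup\{0,1\}$, then $\pi(w)=q_w(b)=p_a(b)$, as required. Otherwise we can choose the extension so that $\pi(w)$ is any prescribed atom outside $\{q_u(b):u\in S'\}$. Then $f(b)$ lies above two distinct atoms, so $f(b)=1$. This proves the claim.

Finally, each $q_u$ is a meet of members of the fixed finite set $\{x_1,\dots,x_n,0,1\}\cup C$. So only finitely many different polynomials $p_a$ occur as $a$ ranges over $L^n$. Since $p_a\le f$ and $p_a(a)=f(a)$, their join is $f$. The argument uses no form of the axiom of choice. ∎

An infinite set is *strongly amorphous* if every finitary relation on it is definable with parameters from equality. As observed in [3], Theorem 3 turns any such set into an infinite opc lattice. The existence of such sets is consistent with ZF if ZF is consistent (see [3, §2]), so some use of choice in Section 2 is unavoidable.
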